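\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fm}{\mathfrak m}
\newcommand{\e}{\mathbf e}
\newcommand{\Bplus}{\mathbf B_+}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
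\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Infinitesimal successive minima of big cohomology classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fulger and Lozovanu proved that the generic infinitesimal Newton--Okounkov body (iNObody) of a big divisor at a very general point of a complex projective variety is Borel-fixed, and lies between two polytopes built from the infinitesimal successive minima. We prove a sharp inequality valid at every point, for every big $(1,1)$-class on a compact K\"ahler manifold. It bounds the failure of the Borel-fixed property by the excess of the expected vanishing order over its minimum. The polytopal bounds and the analogue of Minkowski's second theorem follow for transcendental classes, wherever this minimum is attained. Conversely, every Borel-fixed convex body is a limit of generic iNObodies. We also prove the bounds at very general points in positive characteristic, and answer a question of Fulger and Lozovanu on Seshadri constants of curve classes.
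\end{abstract}
\maketitle

\section{Introduction}

The Seshadri constant and the maximal vanishing order at a point are the two ends of a sequence of local positivity invariants. Ambro--Ito \cite{AI20} showed that the product of such a sequence is comparable to the volume, in analogy with Minkowski's second theorem. Fulger--Lozovanu \cite{FL25} traced this back to the shape of a convex body. Both papers differentiate sections, and they work with a divisor class, in characteristic zero, at a very general point. We address each of these three restrictions and prove a converse.

\subsection{Infinitesimal successive minima}
Except in \S\ref{ss:charp}, $X$ is a connected compact K\"ahler manifold of dimension $n\geq2$ and $\xi\in H^{1,1}(X,\RR)$ is big. We write $\Bplus(\xi)$ for the non-K\"ahler locus. For divisor classes on a projective manifold it is the augmented base locus (see \cite{Tos18}), and for a class that is not big it is the whole manifold.

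Let $\pi:\overline X\to X$ be the blow-up of a point $x$, with exceptional divisor $E\simeq\PP^{n-1}$, and put $\xi_t=\pi^*\xi-tE$. Following \cite{FL25}, for $x\notin\Bplus(\xi)$ and $1\leq i\leq n$ set
\[
\epsilon_i(\xi;x)=\sup\{t>0\mid \dim(\Bplus(\xi_t)\cap E)\leq i-2\},
\]
where $\dim\varnothing=-1$. For any $x$ we also use the \emph{expected vanishing order} (see \cite{MR15})
\[
\beta(\xi;x)=\frac1{\vol(\xi)}\int_0^\infty\vol(\xi_t)\,dt .
\]

\subsection{Infinitesimal Newton--Okounkov bodies}
Let $Y_\bullet:E=Y_1\supset\dots\supset Y_n$ be a complete linear flag. Local coordinates $z$ at $x$ are \emph{adapted} to it if $Y_i=\{z_1=\dots=z_{i-1}=0\}$. Order $\ZZ^n$ first by $|\alpha|=\sum\alpha_i$, then by $\alpha_1$, then by $\alpha_2$, and so on. For a nonzero germ $f$, let $\nu_{Y_\bullet}(f)$ be the least exponent in its Taylor series.

Applying this valuation to the singularities of K\"ahler currents in $\xi$ gives a convex body $\Delta_{Y_\bullet}(\xi)\subset\RR^n_+$ of volume $\vol(\xi)/n!$; see \S\ref{s:currents}. Our coordinates are those called ``straightened up'' in \cite{FL25}.

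Put $\e_{n+1}=0$ and consider the linear maps
\[
\tau_i(\alpha)=\alpha+\alpha_i(\e_{i+1}-\e_i),\qquad 1\leq i\leq n .
\]
A compact convex subset of $\RR^n_+$ is \emph{Borel-fixed} if it is stable under all of them. For $0<t_1\leq\dots\leq t_n$, two examples are
\[
\Sigma(t_1,\dots,t_n)=\conv(0,t_1\e_1,\dots,t_n\e_n),\qquad
\Pi(t_1,\dots,t_n)=\{\alpha\in\RR^n_+\mid \alpha_1+\dots+\alpha_i\leq t_i\ \ \forall i\}.
\]
\emph{Very general} means outside a countable union of proper analytic subsets.

\subsection{The shape of the body at an arbitrary point}
We first extend \cite[Theorems 1.1--1.3]{FL25} to transcendental classes. The partial jet separation orders $s_i(\xi;x)$ are introduced in Definition \ref{def:jets}.

\begin{theorem}[Successive minima, partial jets and edges]\label{thm:edges}
For every $x\in X$, the body $\Delta_{Y_\bullet}(\xi)$ takes a constant value $\Delta_x(\xi)$ on very general flags over $x$. This body is stable under $\tau_1,\dots,\tau_{n-1}$. If $x\notin\Bplus(\xi)$, then
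\[
\epsilon_i(\xi;x)=s_i(\xi;x)=\max\{t\mid t\e_i\in\Delta_x(\xi)\}.
\]
In that case $\vol(\xi)\geq\prod_i\epsilon_i(\xi;x)$, with equality if and only if $\Delta_x(\xi)$ is a simplex.
\end{theorem}

Stability under the last map $\tau_n$ can fail at special points \cite[Example 5.8]{FL25}. Our main result bounds this failure. Write $\alpha=(\alpha',\alpha_n)$. For a convex body $P\subset\RR^n_+$ and $\alpha'$ in its projection to $\RR^{n-1}$, denote the fiber over $\alpha'$ by $[\ell_P(\alpha'),h_P(\alpha')]$. Thus $P$ is stable under $\tau_n$ exactly when $\ell_P=0$. The \emph{Blaschke shaking} of $P$ is
\[
\Sh P=\{\alpha\mid 0\leq\alpha_n\leq h_P(\alpha')-\ell_P(\alpha')\}.
\]
We put $P_{\geq t}=P\cap\{|\alpha|\geq t\}$.

\begin{theorem}[Shaking inequality]\label{thm:shaking}
At very general points, $\Delta_x(\xi)$ and $\beta(\xi;x)$ take constant values $\Delta_X(\xi)$ and $\beta(\xi)$. Let $x\in X$ be any point, let $Y_\bullet$ be any linear flag over $x$, and put $P=\Delta_{Y_\bullet}(\xi)$. Then
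\begin{equation}\label{eq:shaking}
\vol\bigl(\Delta_X(\xi)_{\geq t}\bigr)\ \leq\ \vol\bigl((\Sh P)_{\geq t}\bigr)\qquad\text{for all }t\geq0 .
\end{equation}
Consequently
\begin{equation}\label{eq:defect}
\frac1{\vol(P)}\int_P\ell_P(\alpha')\,d\alpha\ \leq\ \beta(\xi;x)-\beta(\xi).
\end{equation}
\end{theorem}

\noindent Both inequalities are equalities in Example \ref{ex:sharp}, where $\xi$ is ample and $\ell_P\neq0$. When the right side of \eqref{eq:defect} vanishes, we obtain the following extension of \cite[Theorem 1.4]{FL25}.

\begin{theorem}[Polytopal bounds]\label{thm:bounds}
Suppose that $x\notin\Bplus(\xi)$ minimizes $\beta(\xi;\cdot)$, as a very general point does. Put $\epsilon_i=\epsilon_i(\xi;x)$. Then $\Delta_x(\xi)$ is Borel-fixed, the maximum of $\alpha_i$ on it is $\epsilon_i$, and
\[
\Sigma(\epsilon_1,\dots,\epsilon_n)\subseteq\Delta_x(\xi)\subseteq\Pi(\epsilon_1,\dots,\epsilon_n).
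\]
In particular $\prod_i\epsilon_i\leq\vol(\xi)\leq n!\vol\Pi(\epsilon_1,\dots,\epsilon_n)\leq n!\prod_i\epsilon_i$.
\end{theorem}

\noindent Theorem \ref{thm:charp} gives the same conclusion for big line bundles at very general points in any characteristic.

A transcendental class has no sections to differentiate. We replace differentiation by a volume count on $W\times X$, where $W$ parametrizes flags. The currents that are singular along the graph of $W\to X$ are counted with two flags. One detects the generic body and the other detects the body at the given point.

\subsection{Examples and applications}
Up to taking limits, the results above describe the possible bodies completely.

\begin{theorem}[Converse]\label{thm:converse}
Let $P\subset\RR^n_+$ be a nonempty compact convex set.
\begin{enumerate}
\item $P$ is a Hausdorff limit of bodies $\Delta_X(\xi)$ if and only if it is Borel-fixed.
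\item $P$ is a Hausdorff limit of bodies $\Delta_x(\xi)$ with $x\notin\Bplus(\xi)$ if and only if it contains $0$ and is stable under $\tau_1,\dots,\tau_{n-1}$.
\end{enumerate}
Ample classes on projective manifolds suffice in both cases.

Moreover, let $0<\epsilon_1\leq\dots\leq\epsilon_n$ and $\prod_i\epsilon_i<v\leq n!\vol\Pi(\epsilon_1,\dots,\epsilon_n)$. Then some nef and big class has volume $v$ and minima $\epsilon_i$ at very general points. If the $\epsilon_i$ are rational, $v=\prod_i\epsilon_i$ occurs too.
\end{theorem}

The faces of $\Delta_x(\xi)$ control the degrees of subvarieties through $x$.

\begin{theorem}[Degrees of subvarieties]\label{thm:cycles}
Let $x\notin\Bplus(\xi)$ be arbitrary. For $1\leq k<n$ put
\[
\Phi_k=k!\,\vol_{\RR^k}\bigl(\Delta_x(\xi)\cap\{\alpha_{k+1}=\dots=\alpha_n=0\}\bigr).
\]
\begin{enumerate}
\item If $\xi$ is nef, then $\int_Z\xi^k\geq\Phi_k\mult_xZ$ for every irreducible $k$-dimensional subvariety $Z\ni x$.
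\item If $X$ is projective and $\xi\in N^1(X)_\RR$, then $\langle\xi^{n-1}\rangle\cdot D\geq\Phi_{n-1}\mult_xD$ for every effective divisor $D\ni x$.
\end{enumerate}
\end{theorem}

\noindent Here $\langle\xi^{n-1}\rangle$ is the positive product, so (2) bounds the Seshadri constant of this curve class below by $\Phi_{n-1}$. For very general $x$ this is \cite[Theorem 6.3(3)]{FL25}. The remark following that theorem leaves the other points open.

\subsection{Comparison with other work}
The complex normal projective setting of \cite{FL25} is contained in ours. Their minima and bodies are unchanged by a resolution that is an isomorphism over $x$. On a projective manifold the algebraic and transcendental bodies agree, by \cite{Den17} and continuity. For recent computations of these bodies on products of curves, see \cite{Lu26}.

Transcendental Okounkov bodies were defined by Deng \cite{Den17}. Their volume formula, due to Darvas--Reboulet--Witt Nystr\"om--Xia--Zhang \cite{DRWXZ}, is our main outside input. Stability under $\tau_1,\dots,\tau_{n-1}$ comes from generic initial ideals \cite{Gal74,BS87}, as in \cite{FL25}.

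For line bundles, Ito \cite{Ito13} bounds Seshadri constants at very general points by degenerating sections to monomials. Combined with shaking, this degeneration is a step in OpenAI's work on multipoint Seshadri constants \cite{OAI26}, explained in \cite{Ito26}. Inequality \eqref{eq:shaking} is in the same spirit, but those arguments compare ranks of jet maps on spaces of sections and so do not apply to transcendental classes.

\section{Currents and Okounkov bodies}\label{s:currents}

We recall the transcendental volume formula and adapt it to currents with prescribed singularities. In this section $M$ is a connected compact K\"ahler manifold of dimension $d$, and $\xi$ is a big class on $M$ with smooth representative $\theta$. The volume is continuous in the class and invariant under modifications \cite{Bou02}.

\subsection{Background}
We normalize $dd^c\log|f|^2=[f=0]$. For a coherent ideal $\cI$ with local generators $f_j$, write $|\cI|^2=\sum|f_j|^2$. A current $T=\theta+dd^c\varphi_T$ has \emph{analytic singularities of type $\frac1m\cI$} if locally
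\[
\varphi_T=\tfrac1m\log|\cI|^2+O(1).
\]
Replacing $\cI$ by a power, we can make $m$ as divisible as we like. Let $\cA(\xi)$ be the set of K\"ahler currents in $\xi$ with analytic singularities. It is stable under rational convex combinations and under maxima of potentials. Some member has polar set exactly $\Bplus(\xi)$ \cite[Theorem 3.17]{Bou04}.

A complete flag of connected compact submanifolds of $M$ defines a valuation $\nu$ as in \cite{LM09}. For $T$ as above put $\nu(T)=\frac1m\min_j\nu(f_j)$. Equivalently, one records the generic Lelong number along the first member of the flag, subtracts that divisorial part, restricts, and repeats. For an infinitesimal flag this gives $(|\alpha|,\alpha_1,\dots,\alpha_{d-1})$, where $\alpha$ is the normalized least exponent. We tacitly pass to $\alpha$, which does not affect volumes.

\begin{theorem}[{\cite[Theorem 1.1]{DRWXZ}}]\label{thm:DRWXZ}
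The closure of $\nu(\cA(\xi))$ is a convex body of volume $\vol(\xi)/d!$.
\end{theorem}

\noindent The body in \cite{DRWXZ} is defined using all positive currents in $\xi$ with analytic singularities. It is the same body, as one sees by taking convex combinations with a member of $\cA(\xi)$.

\subsection{Prescribed singularities}
The next statement is a variant of a lemma in \cite[\S2]{DRWXZ}, credited there to Boucksom.

\begin{lemma}[Descent]\label{lem:descent}
Let $\mu:M'\to M$ be a composition of blow-ups with smooth centers. Every $S\in\cA(\mu^*\xi)$ is $\mu^*T$ for some $T\in\cA(\xi)$.
\end{lemma}

\begin{proof}
Potentials descend along modifications, so $S=\mu^*T$ for a K\"ahler current $T\in\xi$. Let $S$ have type $\frac1m\cJ$. Let $\sigma:M''\to M'$ be the normalized blow-up of $\cJ$, with $\cJ\cO_{M''}=\cO(-D)$. Fix a $\mu$-ample divisor $H$.

For small $\eta>0$, the K\"ahler current $S$ dominates a smooth form in the class of $\eta H$. Since $\sigma^*S-\frac1m[D]$ has bounded potentials, $-\frac1mD-\eta\sigma^*H$ has nonnegative degree on every curve contracted by $\mu\sigma$. On the other hand, $-D+A\sigma^*H$ is ample over $M$ for $A\gg0$. A positive combination of the two shows that $-D$ is ample over $M$.

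For $k\gg0$ the ideal $\cI=(\mu\sigma)_*\cO(-kD)$ therefore satisfies $\cI\cO_{M''}=\cO(-kD)$. Hence $T$ has type $\frac1{km}\cI$.
\end{proof}

For a nonzero coherent ideal $\cJ$ put $\vol(\xi,t\cJ)=\vol(\mu^*\xi-tD)$, where $\mu$ is any composition of smooth blow-ups on which $\cJ$ becomes $\cO(-D)$.

\begin{lemma}[Volume formula with prescribed singularities]\label{lem:volume}
Let $\nu$ come from a flag on the blow-up $\overline M$ of $M$ along a submanifold. Suppose that $\cJ\cO_{\overline M}$ is principal at the point of the flag. For rational $t\geq0$, the closure of
\[
\{\nu(T)\mid T\in\cA(\xi),\ \varphi_T\leq t\log|\cJ|^2+O(1)\}
\]
has volume $\vol(\xi,t\cJ)/d!$.
\end{lemma}

\begin{proof}
By Hironaka's theorem, smooth blow-ups of $\overline M$ away from the point of the flag make $\cJ$ invertible, equal to $\cO(-D)$. Further such blow-ups resolve the strict transforms of the members of the flag, from the largest to the smallest. We obtain $\mu:M'\to M$ and a flag on $M'$ that defines $\nu$. Put $\zeta=\mu^*\xi-tD$.

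If $T$ is as in the statement, then $\mu^*T-t[D]$ is a positive current in $\zeta$ with analytic singularities. Conversely, if $S\in\cA(\zeta)$, then $S+t[D]=\mu^*T$ for such a $T$ by Lemma \ref{lem:descent}. So when $\zeta$ is big, our set is a translate of the body of $\zeta$, and Theorem \ref{thm:DRWXZ} applies. Otherwise the set is empty, or it lies in a translate of the body of $\zeta+\omega$ for every K\"ahler class $\omega$. Its volume is then zero.
\end{proof}

For a linear flag over $x\in X$ we define $\Delta_{Y_\bullet}(\xi)=\overline{\nu_{Y_\bullet}(\cA(\xi))}$. The lemma with $\cJ=\fm_x$, and continuity in $t$, give
\begin{equation}\label{eq:trunc}
n!\vol\bigl(\Delta_{Y_\bullet}(\xi)_{\geq t}\bigr)=\vol(\xi_t)\qquad(t\geq0).
\end{equation}
Thus $\beta(\xi;x)$ is the mean of $|\alpha|$ on $\Delta_{Y_\bullet}(\xi)$, for every flag over $x$.

\begin{lemma}[Products]\label{lem:product}
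Let $\kappa$ be a K\"ahler class on a compact manifold $W$ of dimension $N$. On $W\times M$ we have $\vol(p_1^*\kappa+p_2^*\xi)=\binom{N+d}{d}(\kappa^N)\vol(\xi)$.
\end{lemma}

\begin{proof}
Let $V_\theta$ be the largest nonpositive $\theta$-psh function, and let $\omega\in\kappa$ be a K\"ahler form. Restriction to the fibers of $p_1$ shows that $p_2^*V_\theta$ is the corresponding envelope for $p_1^*\omega+p_2^*\theta$. The volume of a big class is the Monge--Amp\`ere mass of this envelope on a Zariski open set where it is locally bounded \cite{BEGZ10}. Now apply Fubini's theorem.
\end{proof}

\section{Infinitesimal successive minima and partial jets}

Although $\xi$ has no sections, it has well-defined vector spaces of first nonvanishing jets. We use them to prove Theorem \ref{thm:edges}. Fix $x\in X$, coordinates $z$ at $x$, and a function $\rho$ that is smooth on $X\setminus\{x\}$ and equals $\log|z|^2$ near $x$. If $T\in\cA(\xi)$, then $T+\delta\,dd^c\rho\in\cA(\xi)$ for small rational $\delta>0$.

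\subsection{Jets of a cohomology class}

\begin{definition}\label{def:jets}
For $m\geq1$ and $p\geq0$, let $V_{m,p}\subseteq\fm_x^p/\fm_x^{p+1}=H^0(E,\cO(p))$ consist of $0$ and the classes of those germs $g$ for which some $T\in\cA(\xi)$ satisfies
\begin{equation}\label{eq:sandwich}
\tfrac1m\log|g|^2-O(1)\ \leq\ \varphi_T\ \leq\ \tfrac pm\log|z|^2+O(1)\qquad\text{near }x .
\end{equation}
Taking maxima of potentials shows that $V_{m,p}$ is a vector space. For $x\notin\Bplus(\xi)$ set
\[
s_i(\xi;x)=\sup\{p/m\mid V_{m,p}\to H^0(\PP^{n-i},\cO(p))\text{ is onto for a general linear }\PP^{n-i}\subseteq E\}.
\]
\end{definition}

\begin{lemma}\label{lem:jets}
For every linear flag over $x$ we have $\nu(\cA(\xi))=\bigcup_{m,p}\frac1m\nu(V_{m,p}\setminus\{0\})$. In particular, if $T\in\cA(\xi)$ has type $\frac1m\cI$ and $f\in\cI_x$ has the least possible order at $x$, then $\frac1m\nu(f)\in\nu(\cA(\xi))$.
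\end{lemma}

\begin{proof}
For $T$ and $f$ as in the last sentence, \eqref{eq:sandwich} holds with $g=f$ and $p$ the order of $f$. One such $f$ computes $\nu(T)$. This proves the inclusion $\subseteq$ and reduces the last sentence to the inclusion $\supseteq$.

Suppose that $g$ has order exactly $p$ and satisfies \eqref{eq:sandwich}. Choose a small rational $\delta>0$ and a K\"ahler form $\omega\leq T+\delta\,dd^c\rho$. Let $h$ be a smooth potential of $\theta-\omega$ near the closure of a small ball $U\ni x$. On $U$ put
\[
\psi=\max\bigl\{\varphi_T+\delta\rho,\ \tfrac1m\log|g|^2-h-A\bigr\}.
\]
Since $\rho$ is bounded near $\partial U$, the first term dominates there when $A\gg0$. So $\psi$ extends by $\varphi_T+\delta\rho$ to $X$, and $\theta+dd^c\psi\geq\omega$ belongs to $\cA(\xi)$. Its valuation is $\min\{\nu(T)+\delta\e_n,\frac1m\nu(g)\}$. This equals $\frac1m\nu(g)$, because $|\nu(T)|\geq p/m$.
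\end{proof}

We use the theorem of Galligo and Bayer--Stillman in the following form.

\begin{proposition}[{\cite[Proposition 3.12]{FL25}}]\label{prop:gin}
Let $V\subseteq H^0(\PP^{n-1}_\CC,\cO(p))$ be a linear subspace. For a general linear flag, the set $\nu(V\setminus\{0\})\subset\NN^n$ is independent of the flag and stable under $\tau_1,\dots,\tau_{n-1}$.
\end{proposition}

\subsection{Successive minima as edge lengths}

\begin{proof}[Proof of Theorem \ref{thm:edges}]
There are countably many spaces $V_{m,p}$. So Lemma \ref{lem:jets} and Proposition \ref{prop:gin} give the first two assertions.

Now let $x\notin\Bplus(\xi)$. Some member of $\cA(\xi)$ has bounded potential near $x$, so $0\in\Delta_x(\xi)$. Pulling this current back and adding a smooth form gives, for every small $\eta>0$, a K\"ahler current $S_\eta\in\xi_\eta$ with bounded potential near $E$. In particular $\epsilon_i=\epsilon_i(\xi;x)$ is positive. Put $s_i=s_i(\xi;x)$ and $t_i=\max\{t\mid t\e_i\in\Delta_x(\xi)\}$.

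\smallskip
\emph{Step 1: $\epsilon_i\leq s_i$.} Suppose that $\dim(\Bplus(\xi_t)\cap E)\leq i-2$. Choose $S\in\cA(\xi_t)$ with polar set $\Bplus(\xi_t)$. A general $Y_i\simeq\PP^{n-i}$ misses this set. After adding a small smooth form to $S$, we may increase $t$ slightly and assume that it is rational.

By Lemma \ref{lem:descent} we have $S+t[E]=\pi^*T$, where $T\in\cA(\xi)$ has some type $\frac1m\cI$. Put $p=mt$. Generators $f_j$ of $\cI_x$ lie in $\fm_x^p$, and their degree $p$ parts $F_j$ have no common zero on $Y_i$. The homogeneous coordinate ring of $Y_i$ is thus a finite module over $\CC[F_j]$, generated in degrees at most some $c$.

It follows that every form of degree $kp+c$ on $Y_i$ is the restriction of a sum $\sum_{|J|=k}G_JF^J$ with $\deg G_J=c$. The germ $g=\sum G_Jf^J$ satisfies \eqref{eq:sandwich} for the pair $(km,kp+c)$ and the current $T+\frac c{km}dd^c\rho$. This current lies in $\cA(\xi)$ for $k\gg0$. Hence $s_i\geq t$.

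\smallskip
\emph{Step 2: $s_i\leq t_i$.} A form in $V_{m,p}$ that restricts to $z_i^p$ on $Y_i$ has valuation $p\e_i$. Apply Lemma \ref{lem:jets}.

\smallskip
\emph{Step 3: $t_i\leq\epsilon_i$.} Let $0<t<t_i$, and suppose for a contradiction that $\dim(\Bplus(\xi_t)\cap E)\geq i-1$. For a very general flag there is then a point $y\in\Bplus(\xi_t)\cap(Y_i\setminus Y_{i+1})$, where $Y_{n+1}=\varnothing$.

We estimate multiplicities in the manner of \cite[Lemma 4.11]{FL25}. Let $F$ be a form on $E$ with $\nu(F)=a$. Successively divide by $z_j^{a_j}$ and restrict to $z_j=0$, for $j<i$. The result is a form on $Y_i$ of degree $a_i+\dots+a_n$. It is divisible by $z_i^{a_i}$, and $z_i(y)\neq0$. Restriction does not lower multiplicity, so $\mult_yF\leq|a|-a_i$. Consequently, if $T\in\cA(\xi)$ and $\nu(T)=a$, the positive current $\pi^*T-|a|[E]$ has Lelong number at most $|a|-a_i$ at $y$.

Fix a small $\eta<t$ and let $a=\nu(T)$ tend to $t_i\e_i$. The currents
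\[
R=\lambda\bigl(\pi^*T-|a|[E]\bigr)+(1-\lambda)S_\eta,\qquad\lambda=\frac{t-\eta}{|a|-\eta},
\]
lie in $\xi_t$ and dominate a fixed K\"ahler form $\overline\omega$. Their Lelong numbers at $y$ tend to $0$.

Demailly's regularization theorem \cite[Theorem 1.1]{Dem92} provides a constant $A$, depending only on $(\overline X,\overline\omega)$, with the following property. For every $c>0$, the class of $R$ contains a current $\geq(1-Ac)\overline\omega$ that is smooth wherever the Lelong number of $R$ is less than $c$. Taking $c<1/A$ gives $y\notin\Bplus(\xi_t)$, a contradiction.

\smallskip
By convexity $\Sigma(\epsilon_1,\dots,\epsilon_n)\subseteq\Delta_x(\xi)$, with equality exactly when the volumes agree. The body coincides with $\RR^n_+$ near $0$. So if it is a simplex, its vertices lie on the axes and it equals $\Sigma(\epsilon_1,\dots,\epsilon_n)$.
\end{proof}

\section{Bounds on generic iNObodies}

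We prove Theorems \ref{thm:shaking} and \ref{thm:bounds} by estimating one volume in two ways. The last subsection treats positive characteristic.

Let $W$ be the blow-up at one point of the bundle of complete flags in $T_X$. Let $q:W\to X$ be the projection and $N=\dim W$. Each $w\in W$ determines a linear flag over $q(w)$, with valuation $\nu_w$ and body $\Delta_w(\xi)$. The blow-up serves only to give $W$ a complete flag of submanifolds.

Fix a K\"ahler class $\kappa$ on $W$ with $(\kappa^N)=N!$. Let $G\subset M=W\times X$ be the graph of $q$, and for positive integers $C$ put
\[
\Xi_C=C\,p_1^*\kappa+p_2^*\xi .
\]
By \S\ref{s:currents}, the bodies of $C\kappa$ have volume $C^N$, and those of $\Xi_C$ have volume $C^N\vol(\xi)/n!$.

\subsection{The body at a very general point}

\begin{proposition}\label{prop:generic}
There is a convex body $\Delta_X(\xi)$ equal to $\Delta_x(\xi)$ for very general $x$. For rational $t\geq0$ and $C\to\infty$,
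\begin{equation}\label{eq:lower}
\frac{\vol(\Xi_C,t\cI_G)}{(n+N)!}\ \geq\ C^N\vol\bigl(\Delta_X(\xi)_{\geq t}\bigr)-O(C^{N-1}).
\end{equation}
\end{proposition}

\begin{proof}
The exceptional divisor $\cY_1$ of the blow-up of $G$ carries a tautological flag $\cY_1\supset\dots\supset\cY_n\simeq W$. Complete it by a flag on $W$. For $T\in\cA(\Xi_C)$, write the resulting valuation as $(a,b)\in\QQ^n\times\QQ^N$, with $a$ in straightened coordinates. Here $b$ is the valuation of the positive current $R$ on $\cY_n\simeq W$ that remains after $n$ subtractions and restrictions.

To interpret $a$, choose locally along $G$ holomorphic functions $y_1,\dots,y_n$ that restrict on each $\{w\}\times X$ to coordinates adapted to $w$. Let $T$ have type $\frac1m\cI$, and expand generators of $\cI$ as $f_j=\sum_\alpha c_{j,\alpha}(w)y^\alpha$. Then $ma$ is the least $\alpha$ for which some $c_{j,\alpha}$ is not identically zero. The functions $c_{j,ma}$ define the singularities of $R$. So for $w$ outside the polar set of $R$, the restriction of $T$ to $\{w\}\times X$ belongs to $\cA(\xi)$ and has $\nu_w$-value $a$.

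Let $\Lambda$ be the closure of the countable set of all these vectors $a$, as $C$ and $T$ vary. Choosing one $T$ for each $a$, we see that
\[
\Lambda\subseteq\Delta_w(\xi)\qquad\text{for very general }w .
\]
In particular $\Lambda$ is compact.

The class of $R$ is $C\kappa+\eta(a)$, where $\eta(a)$ is $q^*\xi$ minus a combination of the classes of the normal bundles of the flag. It is an affine function of $a$, independent of $C$. Choose $C_0$ such that $C_0\kappa-\eta(a)$ is K\"ahler for all $a\in\Lambda$. Adding a K\"ahler form to $R$ shows that $b$ lies in the body of $(C+C_0)\kappa$. Therefore the body $\Delta_C$ of $\Xi_C$ satisfies
\begin{equation}\label{eq:box}
\Delta_C\subseteq\Lambda\times\Delta\bigl((C+C_0)\kappa\bigr).
\end{equation}
Taking volumes gives $C^N\vol(\xi)/n!\leq(C+C_0)^N\vol(\Lambda)$. Letting $C\to\infty$, we get $\vol(\Lambda)\geq\vol(\xi)/n!$.

A closed subset of full measure in a convex body is the whole body. Hence $\Delta_w(\xi)=\Lambda$ for very general $w$. The points of $X$ whose whole flag variety lies in a given proper analytic subset of the flag bundle form a proper analytic subset. So $\Delta_x(\xi)=\Lambda$ for very general $x$, and we set $\Delta_X(\xi)=\Lambda$.

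Finally, $\varphi_T\leq t\log|\cI_G|^2+O(1)$ if and only if $|a|\geq t$. By Lemma \ref{lem:volume}, the left side of \eqref{eq:lower} is the volume of $\Delta_C\cap\{|a|\geq t\}$. The two sides of \eqref{eq:box} differ in volume by $O(C^{N-1})$, and \eqref{eq:lower} follows.
\end{proof}

\subsection{The body at an arbitrary point}

\begin{proposition}\label{prop:upper}
Let $P=\Delta_{Y_\bullet}(\xi)$ for any linear flag over any point $x$. For rational $t\geq0$,
\begin{equation}\label{eq:upper}
\frac{\vol(\Xi_C,t\cI_G)}{(n+N)!}\ \leq\ C^N\vol\bigl((\Sh P)_{\geq t}\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $z=(z',z_n)$ be adapted to $Y_\bullet$. Choose $w\in q^{-1}(x)$ outside the exceptional divisor of $W$, so that $q$ is a submersion at $w$. Complete $u=(u',u_n)=z\circ q$ to coordinates $(v,u)$ centered at $w$. Near $(w,x)$ we have $G=\{z=u\}$.

Consider the infinitesimal flags at $(w,x)$ given by the two orderings of the variables
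\[
\mathrm{I}:\ (v,u',z',z_n,u_n),\qquad\qquad\mathrm{II}:\ (v,u',z',u_n,z_n).
\]
On functions of $z$, both valuations restrict to $\nu_{Y_\bullet}$. On functions of $(v,u)$ they also agree, and define a body $P_C$ of $C\kappa$. The currents $p_1^*T_1+p_2^*T_2$ show that both bodies of $\Xi_C$ contain $P_C\times P$. The volumes are equal, so
\begin{equation}\label{eq:kunneth}
\Delta_{\mathrm I}(\Xi_C)=P_C\times P=\Delta_{\mathrm{II}}(\Xi_C).
\end{equation}

Let $T\in\cA(\Xi_C)$ satisfy $\varphi_T\leq t\log|\cI_G|^2+O(1)$. Write its type as $\frac1m\cI$ with $r=mt$ an integer. Choose $f\in\cI_{(w,x)}$ with $\nu_{\mathrm I}(f)=m\,\nu_{\mathrm I}(T)$. The lowest homogeneous part of $f$ lies in $(z_1-u_1,\dots,z_n-u_n)^r$.

Treat the variables of $v$ and $u'$ in order: divide this form by the largest possible power of the variable, then set the variable to zero. At each stage the form lies in the $r$-th power of a linear prime ideal that does not contain the next variable. Such a power is primary, so division preserves membership. We end with a form in
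\[
(z_1,\dots,z_{n-1},z_n-u_n)^r\subset\CC[z,u_n].
\]
Let $(z')^{a'}H(z_n,u_n)$ be its lexicographically lowest part in $z'$. The binary form $H$ is divisible by $(z_n-u_n)^{(r-|a'|)_+}$, where $c_+=\max(c,0)$. If $z_n^j$ and $z_n^{j'}$ are the lowest and highest powers of $z_n$ in $H$, then
\[
j'-j\geq(r-|a'|)_+ .
\]

The $z$-part of $\nu_{\mathrm I}(f)$ is $(a',j)$, and that of $\nu_{\mathrm{II}}(f)$ is $(a',j')$. The germ $f$ has least order in $\cI_{(w,x)}$. By Lemma \ref{lem:jets} applied to $M$, and by \eqref{eq:kunneth}, both $\frac1m(a',j)$ and $\frac1m(a',j')$ lie in $P$. Thus $\nu_{\mathrm I}(T)\in P_C\times K$, where $K$ is the closed set
\[
K=\{\alpha\mid\ell_P(\alpha')\leq\alpha_n\leq h_P(\alpha')-(t-|\alpha'|)_+\}.
\]
Over each $\alpha'$, the fibers of $K$ and $(\Sh P)_{\geq t}$ have the same length. So these two sets have the same volume.

The point of flag I is the direction of the $u_n$-axis, which is not tangent to $G$. Hence the pull-back of $\cI_G$ is principal there, and Lemma \ref{lem:volume} gives \eqref{eq:upper}.
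\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shaking}]
Proposition \ref{prop:generic} and \eqref{eq:trunc} give the constant values. Combine \eqref{eq:lower} and \eqref{eq:upper}, divide by $C^N$, and let $C\to\infty$. This proves \eqref{eq:shaking} for rational $t$, and hence for all $t$. Integration over $t$ yields
\[
\int_{\Delta_X(\xi)}|\alpha|\,d\alpha\ \leq\ \int_{\Sh P}|\alpha|\,d\alpha\ =\ \int_P\bigl(|\alpha|-\ell_P(\alpha')\bigr)\,d\alpha .
\]
Dividing by $\vol(P)=\vol(\Delta_X(\xi))$ gives \eqref{eq:defect}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
By \eqref{eq:defect}, the minimum of $\beta(\xi;\cdot)$ is $\beta(\xi)$. At a minimizing point put $P=\Delta_x(\xi)$. Then $\ell_P(\alpha')=0$ for almost every $\alpha\in P$. As $P$ is closed, it is stable under $\tau_n$. By Theorem \ref{thm:edges} it is Borel-fixed and contains $\Sigma(\epsilon_1,\dots,\epsilon_n)$.

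For $\alpha\in P$ we have
\begin{equation}\label{eq:collapse}
\tau_n\cdots\tau_{i+1}\,\tau_{i-1}\cdots\tau_1(\alpha)=(\alpha_1+\dots+\alpha_i)\,\e_i .
\end{equation}
This point lies in $P$, so $\alpha_1+\dots+\alpha_i\leq\epsilon_i$ by Theorem \ref{thm:edges}. Thus $P\subseteq\Pi(\epsilon_1,\dots,\epsilon_n)\subseteq\prod_i[0,\epsilon_i]$, and the remaining claims follow.
\end{proof}

\subsection{Arbitrary characteristic}\label{ss:charp}
The proof in \cite{FL25} lowers an exponent by one, which may kill the leading coefficient in characteristic $p$. The map $\tau_i$ removes the exponent entirely, and the relevant binomial coefficient is then $1$. This mechanism is familiar from $p$-Borel ideals \cite{Par94} and from order sequences of curves \cite{SV86}. We treat only very general points here, with bodies defined by sections.

\begin{theorem}\label{thm:charp}
Let $L$ be a big line bundle on a normal projective variety $X$ over an uncountable algebraically closed field $\Bbbk$. The conclusions of Theorem \ref{thm:bounds} hold for $L$ at a very general point $x$.
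\end{theorem}

\begin{proof}
Let $V=H^0(X,mL)$. On the flag bundle of the smooth locus, the conditions $\nu_w(s)\geq a$ define kernels of morphisms from the trivial bundle with fiber $V$ to vector bundles. On a dense open set $W_m$ all these kernels are subbundles, and $\Gamma_m=\nu_w(V\setminus\{0\})$ is constant.

Fix $w\in W_m$, adapted coordinates $z$, an element $a\in\Gamma_m$, and $1\leq i\leq n$. Put $z_{n+1}=1$. The coordinates
\[
y_i=z_i+uz_{i+1},\qquad y_j=z_j\quad(j\neq i)
\]
define a $\Bbbk[[u]]$-point of $W_m$ through $w$. Since the kernels are subbundles, there is $s(u)\in V[[u]]$ with local expansion $\sum_{\alpha\geq a}c_\alpha(u)y^\alpha$ and $c_a(0)\neq0$.

The coefficient of $u^{a_i}$ in $s(u)$ is an element of $V$. Its terms have exponents $\alpha+j(\e_{i+1}-\e_i)$ with $\alpha\geq a$ and $j\leq a_i$. The vector $\e_{i+1}-\e_i$ is negative in our order. So the least exponent is $\tau_i(a)$, and it arises exactly once, with coefficient $c_a(0)$. Therefore $\Gamma_m$ is stable under every $\tau_i$, and $\Delta_x(L)$ is Borel-fixed.

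Let $a\in\Gamma_m$ and $r=a_1+\dots+a_i$. By \eqref{eq:collapse}, $r\e_i\in\Gamma_m$. So for a general flag over $x$, some section of $m\pi^*L-rE$ restricts to $z_i^r$ on $Y_i$. The base locus of this system then meets $Y_i$ only inside $Y_{i+1}$. Since the flag is general, it meets $E$ in dimension at most $i-2$.

We now use two results that \cite{FL25} proves in every characteristic. By \cite[Lemma 2.9(4)]{FL25}, stable base loci also compute $\epsilon_i$. Thus $r/m\leq\epsilon_i$, which is the upper inclusion. By \cite[Theorem 2.21]{FL25}, $\epsilon_i$ is the supremum of the ratios $r/m$ for which $H^0(m\pi^*L-rE)\to H^0(Y_i,\cO(r))$ is onto for general $Y_i$. Lifting $z_i^r$ gives the lower inclusion. The volume bounds follow from $\vol(L)=n!\vol\Delta_x(L)$ \cite{LM09}.
\end{proof}

\section{Examples}

Toric varieties suffice to prove Theorem \ref{thm:converse} and to show that Theorem \ref{thm:shaking} is sharp.

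Let $P\subset\RR^n_+$ be a polytope with rational facet normals that contains a neighborhood of $0$ in $\RR^n_+$. Choose a smooth projective refinement of its normal fan that keeps the cone $\RR^n_+$. It defines a toric variety $X\supset\CC^n$ and a nef toric $\RR$-divisor $D_P$ disjoint from $\CC^n$. The class $\xi_P$ of $D_P$ has volume $n!\vol(P)$. It is the pull-back of an ample class by a birational morphism that is an isomorphism on $\CC^n$. So the origin $o$ is not in $\Bplus(\xi_P)$.

\begin{lemma}\label{lem:toric}
If $P$ is stable under $\tau_1,\dots,\tau_{n-1}$, then $\Delta_o(\xi_P)=P$. If $P$ is Borel-fixed, then $\Delta_x(\xi_P)=P$ for every $x\in\CC^n$.
\end{lemma}

\begin{proof}
A nonzero polynomial $g$ with exponents in $mP$ gives an effective divisor $D_P+\frac1m\operatorname{div}(g)$. Hence $\frac1m\nu(g)$ lies in the body.

A general flag over $x\in\CC^n$ has adapted coordinates
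\[
y_i=(z_i-x_i)+\sum_{j>i}c_{ij}(z_j-x_j).
\]
The monomials of $y^a$ arise from $z^a$ by replacing factors $z_i$ by $z_j$ with $j>i$, or by $1$ when $x\neq o$. By convexity and the assumed stability, these operations preserve $mP\cap\ZZ^n$. As $\nu(y^a)=a$, we get $P\subseteq\Delta_x(\xi_P)$. The volumes agree, so equality holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
The conditions in (1) and (2) are closed under Hausdorff limits. They are therefore necessary, by Theorems \ref{thm:bounds} and \ref{thm:edges}.

Conversely, let $P$ satisfy one of them, so that $0\in P$. The $\tau_i$ are integral linear maps. Hence for $m\gg1/\delta$ the polytope
\[
\conv\Bigl(\bigl(P+\Sigma(\delta,\dots,\delta)\bigr)\cap\tfrac1m\ZZ^n\Bigr)
\]
satisfies the same condition. These polytopes approximate $P$, and Lemma \ref{lem:toric} realizes them. Adding a small ample class to a nef and big class enlarges its body and changes the volume by a small amount. So ample classes suffice.

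For the last assertion, choose rational numbers $\lambda_1\geq\dots\geq\lambda_n>0$ and a real number $c\geq\max_i\lambda_i\epsilon_i$. The polytope
\[
\Pi(\epsilon_1,\dots,\epsilon_n)\cap\Bigl\{\sum\lambda_i\alpha_i\leq c\Bigr\}
\]
is Borel-fixed, has rational facet normals, and meets the $i$-th axis in $[0,\epsilon_i]$. By Lemma \ref{lem:toric} and Theorem \ref{thm:edges}, it gives a class with the required minima.

Its volume is continuous in $c$ and equals $\vol\Pi(\epsilon_1,\dots,\epsilon_n)$ for large $c$. For the smallest allowed $c$, the volume tends to $\prod_i\epsilon_i/n!$ as $\lambda_i\to1/\epsilon_i$. This gives every $v$ in the stated range. When the $\epsilon_i$ are rational, Lemma \ref{lem:toric} also applies to $\Sigma(\epsilon_1,\dots,\epsilon_n)$.
\end{proof}

\begin{example}[Equality in the shaking inequality]\label{ex:sharp}
Let $P$ be the pentagon with vertices $(0,0)$, $(1,0)$, $(2,1)$, $(2,2)$, $(0,4)$. Its toric surface is smooth and $\xi_P$ is ample on it. By Lemma \ref{lem:toric}, $\Delta_o(\xi_P)=P$. Here $\ell_P=(\alpha_1-1)_+$ and $h_P=4-\alpha_1$.

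For $a\in m\Sh P\cap\ZZ^2$, the polynomial
\[
(z_1-1)^{a_1}(z_2-1)^{a_2}z_2^{(a_1-m)_+}
\]
has exponents in $mP$. So the body of the coordinate flag at $(1,1)$ contains $\Sh P$, and it equals $\Sh P$ by volume. All points of the open torus are equivalent. By \eqref{eq:trunc}, inequality \eqref{eq:shaking} at $o$ is therefore an equality for every $t$. Both sides of \eqref{eq:defect} equal $5/33$.
\end{example}

\section{Applications}

We prove Theorem \ref{thm:cycles} by measuring the volume lost when a small singularity is imposed along the subvariety.

Put $d=n-k$. For $\gamma\in\RR^d_+$, let $\phi(\gamma)$ be the $k$-dimensional volume of the slice of $\Delta_x(\xi)$ on which the last $d$ coordinates equal $\gamma$. Thus $\Phi_k=k!\,\phi(0)$. The body contains a neighborhood of $0$ in $\RR^n_+$. Taking the convex hull of the slice over $0$ and a small multiple of $(0,\gamma)$ gives
\begin{equation}\label{eq:slices}
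\liminf_{t\to0^+}\phi(t\gamma)\geq\phi(0)\qquad\text{for every }\gamma\in\RR^d_+ .
\end{equation}

\subsection{Seshadri constants of curve classes}

\begin{proof}[Proof of Theorem \ref{thm:cycles}(2)]
Put $e=\mult_xD$. For a very general flag, $\nu(D)=e\,\e_n$. So every $T\in\cA(\xi)$ with $T\geq t[D]$ has valuation in $\{\alpha_n\geq te\}$. For rational $t>0$, Lemma \ref{lem:volume} with $\cJ=\cO(-D)$ gives
\[
\vol(\xi)-\vol(\xi-tD)\ \geq\ n!\int_0^{te}\phi(\gamma)\,d\gamma .
\]
By \cite[Theorem A]{BFJ09}, the left side is $nt\,\langle\xi^{n-1}\rangle\cdot D+o(t)$. Divide by $t$ and use \eqref{eq:slices}.
\end{proof}

\subsection{Subvarieties of any dimension}

\begin{proof}[Proof of Theorem \ref{thm:cycles}(1)]
Adding a K\"ahler class enlarges the body. By passing to the limit, we may thus assume that $\xi$ is K\"ahler.

Let $I^{(r)}\subset\cO_{X,x}$ be the ideal of germs vanishing to order at least $r$ along $Z$. By the associativity formula, $\cO_{X,x}/I^{(r)}$ has dimension $k$ and multiplicity
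\[
e_r=\binom{r+d-1}{d}\mult_xZ .
\]
The monomial ideal $J_r$ with exponent set $\nu(I^{(r)}\setminus\{0\})$ has the same Hilbert--Samuel function, because our order refines the degree.

Take a very general flag. Applying Proposition \ref{prop:gin} in each degree shows that every $J_r$ is stable under $\tau_1,\dots,\tau_{n-1}$. If $z_j$ is the last variable occurring in some monomial of $J_r$, then $J_r$ contains powers of $z_j,\dots,z_n$. So the radical of $J_r$ is generated by a final segment of the variables. By dimension it is $(z_{k+1},\dots,z_n)$, and $e_r$ is the colength of $J_r$ localized at this prime.

Let $Q_r\subset\NN^d$ be the projection of the exponent set of $J_r$ to the last $d$ coordinates. We have shown that $\#(\NN^d\setminus Q_r)=e_r$, and clearly $Q_r+Q_{r'}\subseteq Q_{r+r'}$. For such a graded family of monomial ideals, the set $Q=\overline{\bigcup_r\frac1rQ_r}$ has complement of volume $\lim_r\#(\NN^d\setminus Q_r)/r^d$ in $\RR^d_+$ \cite{KK14}. Hence
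\[
\vol(\RR^d_+\setminus Q)=\frac{\mult_xZ}{d!}.
\]

Let $t>0$ be rational. Suppose that $T\in\cA(\xi)$ has type $\frac1m\cI$ with $mt\in\ZZ$, and that $\varphi_T\leq t\log|\cI_Z|^2+O(1)$. Then $\cI_x\subseteq I^{(mt)}$, so $\nu(T)\in\RR^k\times tQ$. The ideal $\cI_Z\cO_{\overline X}$ is principal at a general point of $E$. Lemma \ref{lem:volume}, Fatou's lemma and \eqref{eq:slices} now give
\[
\vol(\xi)-\vol(\xi,t\cI_Z)\ \geq\ n!\,t^d\int_{\RR^d_+\setminus Q}\phi(t\gamma)\,d\gamma\ \geq\ \binom nd\Phi_k\mult_xZ\cdot t^d-o(t^d).
\]

On a resolution $\mu$ where $\cI_Z$ becomes $\cO(-D)$, the class $\mu^*\xi-tD$ is nef for small $t$. Since $Z$ is reduced, $\mu_*(-D)^j=0$ for $0<j<d$ and $\mu_*(-D)^d=-[Z]$. The left side above is therefore
\[
(\xi^n)-(\mu^*\xi-tD)^n=\binom nd\,t^d\int_Z\xi^k+O(t^{d+1}).
\]
Comparing the coefficients of $t^d$ completes the proof.
\end{proof}

\end{document}
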